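\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}
\newcommand{\wt}{\widetilde}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{3d-3d Correspondence for All Two-Bridge Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every two-bridge knot we construct an abelian 3d $\CN=2$ theory whose vacua account for all flat $SL(2,\C)$ connections on the knot complement, including the abelian one. We prove that its index is meromorphic and that its residues at $x=q^r$ are the colored superpolynomials. For hyperbolic two-bridge knots we prove that the residue at $t=-1$ is the Dimofte--Gaiotto--Gukov index. This extends the results of Chung, Dimofte, Gukov and Su\l kowski from the trefoil and figure-eight knot to the whole family.
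\end{abstract}

\section{Introduction}

Two fivebranes wrapped on a knot complement $S^3\backslash K$ should produce a 3d $\CN=2$ theory $T[K]$ whose vacua on a circle are the flat $SL(2,\C)$ connections on $S^3\backslash K$. The theories $T_{DGG}[K]$ built from ideal triangulations \cite{DGG,DGGindex} miss the abelian connection. Chung, Dimofte, Gukov and Su\l kowski \cite{CDGS} proposed to read off a larger theory from the colored superpolynomials of $K$. It has a flavor symmetry $U(1)_x\times U(1)_t$ and two Higgsings,
\begin{equation}\label{diagram}
\begin{array}{rcl}
& T[K] & \\
{}^{x\to q^r}\swarrow & & \searrow^{\,t\to-1}\\
\text{colored superpolynomials} & & T_{DGG}[K]
\end{array}
\end{equation}
Each arrow acts on the $S^2\times_qS^1$ index by taking a residue, as in \cite{GRR}. They verified both arrows for the trefoil and the figure-eight knot. For other thin knots they postulated that the residue at $t=-1$ is again the DGG index \cite[Sec.~4.4]{CDGS}.

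Much has been learned about each bottom corner of \eqref{diagram}. On the left, the formulas of \cite{FGSS} for torus and twist knots were recast as quiver sums \cite{KRSS}, and such sums were found for all two-bridge knots \cite{Wed,SW,Hig}. Colored Jones polynomials were realized as vortex partition functions in \cite{MTT}, where the relation to the 3d-3d correspondence was left open. On the right, the DGG index was made rigorous \cite{Gar,GHRS,GHHR}, computed for twist knots by Dehn filling \cite{GY}, and related to state sums on knot diagrams \cite{Oct}. Closest to our subject, Chung \cite{Ch1,Ch2} built theories containing the abelian branch from inverted Habiro series, and found in examples that a residue at $a=q^N$ retains only the non-abelian branches. We are not aware of an infinite family of hyperbolic knots for which the whole diagram has been established.

Our goal is to establish it for two-bridge knots. To such a knot $K$, with $c$ crossings and determinant $p$, we attach a $U(1)^{c-1}$ Chern--Simons-matter theory with $2c-1$ charged chirals and one neutral chiral. We keep the HOMFLY fugacity $a$, so that the $SU(2)$ theory of \eqref{diagram} is at $a=q^2$. We prove three statements.
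\begin{itemize}
\item[(I)] The index $\CI[K]$ is meromorphic in all fugacities. Its residue at $(x,\wt x)=(q^r,q^{-r'})$ is the product of the $r$-colored superpolynomial and the conjugate $r'$-colored one; see \eqref{resx}.
\item[(II)] If $K$ is hyperbolic, the residue at $t=-1$, with the neutral chiral removed, is the DGG index of the canonical triangulation of $S^3\backslash K$ in every flux sector, up to a background Chern--Simons term; see \eqref{rest}.
\item[(III)] At generic $x$ and $t$ there are exactly $(p+1)/2$ vacua. As $t\to-1$ they converge bijectively to the abelian connection and the $(p-1)/2$ irreducible ones; see \eqref{vac}.
\end{itemize}
The reason for (II) is that the skein-theoretic rule for adding one crossing factorizes into two quantum dilogarithms. These turn out to be two tetrahedra of the Sakuma--Weeks triangulation.

The superpolynomials here are defined by the explicit formula \eqref{P}. We show that it refines the colored HOMFLY polynomials, gives HOMFLY homology at $r=1$, and reproduces every superpolynomial of a nontrivial knot displayed in \cite{CDGS}. Its expected homological meaning for $r>1$ is neither proved nor used. As in \cite{CDGS}, fugacities for extraneous flavor symmetries are turned off by hand. Our claims concern indices and vacua, not full infrared equivalences.

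Section \ref{sec:poly} constructs the polynomials. Section \ref{sec:theory} defines $T[K]$ and proves (I), and Section \ref{sec:DGG} proves (II) and (III). Convergence and analytic continuation are treated in Appendix \ref{app}.

\section{Twist operators for superpolynomials}\label{sec:poly}

Let $K$ be the union of two rational tangles of slopes $\infty$ and $p'/p$, with $p\ge3$ odd. The geodesic from $\infty$ to $p'/p$ crosses Farey edges $E_1,\dots,E_n$, where $n=c-1$. Let $L_i,R_i$ be the left and right ends of $E_i$. Let $O_i$ and $N_i$ be the third vertices of the triangles before and after $E_i$, so that $O_1=\infty$ and $N_n=p'/p$.

The edge $E_{i+1}$ is obtained by replacing $L_i$ or $R_i$ with $N_i$, and we record the choice by a letter $\sigma_i\in\{\sL,\sR\}$. The knot is hyperbolic exactly when both letters occur. We will often use the following fact:
\begin{equation}\label{life}
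\text{if the letter $\sigma_b$ next occurs as $\sigma_{d-1}$, then $N_b\in E_i$ for $b<i<d$, and $N_b=O_d$.}
\end{equation}

Slopes fall into three classes mod 2. We give the two classes of $\infty$ and $p'/p$ the weight $w$, and the third class the weight $w_*$, where
\begin{equation}\label{weights}
w=-t\,,\qquad w_*=\frac1{aw^3x^2}\,,\qquad Z:=q^2x^2w^2w_*=\frac{q^2}{aw}\,.
\end{equation}
Let $(\ell_i,w_i,\rho_i)$ be the weights of $(L_i,N_i,R_i)$. The letter $\sL$ swaps the first two entries and $\sR$ swaps the last two. We have $w_1=w_n=w$, and $w_d=w_b$ in \eqref{life}.

In this section $x=q^r$. Write $(z)_k=(z;q)_k$ and $g_k=(-1)^kq^{k(k+1)/2}$. On sequences $(\psi_k)_{0\le k\le r}$ define $(\sL\psi)_h=\sum_k\qb hk g_k\psi_k$, and define $\sR$ by the same rule after $k\to r-k$, $h\to r-h$, $q\to q^{-1}$. By the $q$-binomial theorem,
\begin{equation}\label{geom}
\sL:\ s^k\mapsto (qs)_k\,,\qquad \sR:\ s^k\mapsto s^r\,(q^{-1}s^{-1};q^{-1})_{r-k}\,.
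\end{equation}
Put $\psi^1_k=1$ and $\psi^{i+1}=\sigma_i(w_i^k\psi^i_k)$. The reduced and unreduced superpolynomials are
\begin{equation}\label{P}
P^r_K=\sum_{k=0}^r\frac{(q)_r\,(qw_*)_r\;q^{k(k+1)}(w\ell_n)^k\,\psi^n_k}{(q)_k\,(q\ell_n)_k\,(q)_{r-k}\,(q\rho_n)_{r-k}}\,,\qquad
\overline P{}^r_K=\frac{(aw^3)_r}{(q)_r}\,P^r_K\,.
\end{equation}
The rest of this section justifies the name. Overall monomial factors, including framing, are ignored.

\subsection*{Colored HOMFLY polynomials}

The twist rules of \cite{Wed} and \cite[Sec.~2.3]{SW} act on three bases of webs, $UP_k$, $OP_k$ and $RI_k$. Denote the variables of \cite{SW} by $\ba,\bq$, and set $q=\bq^2$, $a=\ba^{-2}$. This converts columns to rows and fixes our convention for chirality. The coefficients of the $h$-th web in the twisted $k$-th web are
\[
\begin{array}{ll@{\qquad}ll}
\multicolumn{2}{l}{\text{top twist: }\qb hk\text{ times}}&\multicolumn{2}{l}{\text{right twist: }\qb{r-h}{k-h}\text{ times}}\\[3pt]
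UP\to UP&(-\bq)^h\bq^{k^2}&UP\to OP&(-\ba\bq)^h\bq^{k^2-2hk}\\
OP\to RI&(-\bq)^h\ba^k\bq^{k^2-2rk}&OP\to UP&(-\bq)^h\ba^k\bq^{k^2-2rk+2h(r-k)}\\
RI\to OP&(-\ba\bq)^h\bq^{k^2-2rh}&RI\to RI&(-\bq)^h\bq^{k^2+2h(r-k)}
\end{array}
\]
Multiply $UP_k$ and $RI_k$ by $(-\bq)^k$, and $OP_k$ by $(-\ba\bq^{1-2r})^k$. The two twists then become $\sL w_i^k$ and $\sR w_i^k$ at $t=-1$. The weight $w_*$ occupies the position $\rho_i$, $w_i$, $\ell_i$ for $UP$, $OP$, $RI$ respectively.

The knot is the closure of the tangle with word $\sL\sigma_1\cdots\sigma_{n-1}\sL$. The first twist produces $\psi^1$. By the digon relations, the reduced closures of the rescaled webs $UP_h$ and $OP_h$ are
\[
g_h\qb rh\frac{(q^{r-h+1}w_*)_r}{(q)_r}\qquad\text{and}\qquad g_hw_*^h\qb rh\frac{(q^{r+1}w_*)_{r-h}}{(q)_{r-h}}\,.
\]
Compose these with the last twist and apply the $q$-Chu--Vandermonde sum $\sum_i\qb{r-k}{i}z^i(y)_i(z)_{r-k-i}=(yz)_{r-k}$. Here $z=q^{r+1}w_*$, and $y=q^{k-r}/w_*$ or $y=q^{k-r}$ respectively. The result is the coefficient of $\psi^n_k$ in \eqref{P}. Hence $P^r_K|_{t=-1}$ is the reduced $S^r$-colored HOMFLY polynomial.

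\subsection*{Positivity}

Next we show that $P^r_K$ has the quiver form expected of a colored Poincar\'e polynomial \cite{KRSS},
\begin{equation}\label{quiver}
P^r_K=\sum_{d_1+\dots+d_p=r}\qb{r}{d_1,\dots,d_p}\,q^{Q(d)}\,\mu_1^{d_1}\cdots\mu_p^{d_p}\,,
\end{equation}
with $Q$ quadratic and $\mu_i$ monomials in $a,q,t$, all independent of $r$. The argument is that of \cite{SW} with $t$ retained.

After the first letter, $\psi_k=(qw)_k\chi_k$ if the class of $\infty$ is on the left, and $\psi_k=(qw)_{r-k}\chi_k$ if it is on the right, with $\chi_k$ a monomial. By symmetry suppose it is on the left. This class is not in the middle at the end, so the word either stops or continues with $\sR$, $\sL\sL$ or $\sL\sR$. Up to monomials in each term, these send $(qw)_k$ times the $k$-th basis vector to the sequences
\[
(qw)_h\qb{r-h}{k-h}(q^{h+1}w)_{k-h}\,,\qquad (qw)_h\qb hk\,,\qquad (qw)_{r-h}\sum_i\qb h{k-i}\qb{r-h}i(q^{i+1}w)_{k-i}\,.
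\]
The last two follow by summing over the intermediate index $l$ with \eqref{geom}. For the third, first write $\qb lk=\sum_iq^{i(h-k+i)}\qb h{k-i}\qb{l-h}i$.

Thus the Pochhammer factor persists, and finally cancels a denominator in \eqref{P}. The other Pochhammer denominator involving a weight divides $(qw_*)_r$. Each step subdivides the multinomial coefficients in $\qb rk\chi_k$, by the $q$-binomial and $q$-Vandermonde identities. Signs enter only through $-w=t$ and $-w_*=1/(at^3x^2)$. This proves \eqref{quiver}. The number of terms is $|P^1_K(1,1,1)|=p$.

At $r=1$ all the formulas depend only on $qw$ and $qw_*$, so $P^1_K$ is homogeneous for the grading $\deg_t-\deg_q-2\deg_a$. The reduced HOMFLY homology of a two-bridge knot is supported in one such grading \cite{Ras}, and is therefore determined by its Euler characteristic. Hence $P^1_K$ is its Poincar\'e polynomial.

\subsection*{Torus knots and the figure-eight knot}

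For the word $\sL^{2m-1}$ the rules above give
\[
P^r=\sum_{r\ge k_1\ge\dots\ge k_m\ge0}\qb r{k_1}\cdots\qb{k_{m-1}}{k_m}(q^{r-k_1+1}w_*)_{k_1}\prod_iq^{k_i(k_i+1)}t^{2k_i}\,.
\]
Expand the Pochhammer symbol here, and in the mirror image of the formula for $T^{2,2m+1}$ in \cite{FGSS} and \cite[Sec.~4.4]{CDGS}. Both become
\[
\sum\qb{r}{d_0,\dots,d_m,y_1,\dots,y_m}\,q^{\sum_il_i(l_i+1)-\binom Y2-\sum_{j<i}d_jy_i}\;t^{2\sum_il_i}\Big(\frac q{at}\Big)^Y,
\]
where $Y=\sum y_i$ and $l_i=\sum_{j\ge i}d_j+\sum_{j>i}y_j$ for $1\le i\le m$. Likewise, the word $\sL\sR$ and the figure-eight formula of \cite{CDGS} both expand to \eqref{quiver} with $\mu=(at^2,\frac1{qt},1,qt,\frac1{at^2})$ and
\[
Q=2\tbinom{d_1}2-\tbinom{d_2}2+\tbinom{d_4}2-2\tbinom{d_5}2+d_1d_4-d_2(d_3+d_4+2d_5)-d_5(d_3+d_4)\,.
\]

\section{Superpolynomials as residues of the index of $T[K]$}\label{sec:theory}

\subsection{Chirals and Chern--Simons terms}

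Take $0<q<1$ and $\eta=-q^{1/2}$. A variable $z$ now stands for a flux $m_z\in\Z$ and a fugacity $\zeta_z$, or equivalently for the pair $z=q^{m_z/2}\zeta_z$, $\wt z=q^{m_z/2}/\zeta_z$. Variables multiply componentwise, and $q$ itself has flux $0$ and fugacity $q$. The background variables are $x,a,w$. Chirals and Chern--Simons terms contribute
\begin{equation}
\gamma(z)=\frac{(qz)_\infty}{(\wt z)_\infty}\,,\qquad g(z)=(\eta\zeta_z)^{m_z}\,,\qquad\langle y,z\rangle=\zeta_y^{m_z}\zeta_z^{m_y}\,.
\end{equation}
They satisfy $g(yz)=g(y)g(z)\langle y,z\rangle$ and $g(z)\gamma(z)\gamma(1/qz)=1$.

For $|\zeta_z|>1$ we expand $\gamma(z)=\sum_e\Gamma(m_z,e)\zeta_z^{-e}$, where $\Gamma(m,e)=I_\Delta(-m,e)$ is the tetrahedron index. Its triality \cite{DGGindex,Gar,GHRS} says that
\begin{equation}\label{quad}
\Gamma(k_L-k_R,\;k_0-k_R)=\eta^{k_R}J(k_0,k_L,k_R)
\end{equation}
with $J$ symmetric. The defining series of $I_\Delta$ gives
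\begin{equation}\label{Phi}
J(k,k',0)=q^{kk'/2}\,\Phi(q^k,q^{k'})\,,\qquad \Phi(y,z)=\sum_{j\ge0}\frac{g_jz^j\,(q^{j+1}y)_\infty}{(q)_j\,(q)_\infty}\,.
\end{equation}
The function $\Phi$ is entire, and $\Phi(0,1)=1$.

The symbol $\int dz$ means: expand every $\gamma$, take the constant term in $\zeta_z$, and sum over $m_z$. Comparing coefficients with \eqref{quad} gives the basic mirror symmetries
\begin{equation}\label{mirror}
\int dv\,\gamma(v)\langle v,qy\rangle=\frac1{\gamma(y)}\quad(|q\zeta_y|<1)\,,\qquad \int dv\,g(v)\gamma(v)\langle v,y\rangle=\gamma(y)\quad(|\zeta_y|>1)\,.
\end{equation}

\subsection{The gauge theory}

The theory $T[K]$ has $U(1)$ gauge fields $v_2,\dots,v_n,u$. We set $v_1=1$. Its matter content and Chern--Simons couplings are specified by the index
\begin{align}
\CI[K]&=\gamma(aw^3/q)\,g(aw^3x/q)\,\CJ\,,\label{index}\\
\CJ&=\int du\,dv_2\cdots dv_n\;C(u)\,\langle u,v_n\rangle\,\gamma(v_n)\prod_{i=2}^{n-1}\gamma(v_i)\gamma(w_iv_i)\prod_{i=1}^{n-1}\CK_{\sigma_i}(w_iv_i,v_{i+1})\,,\label{J}
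\end{align}
where
\begin{gather*}
\CK_\sL(s,v)=\langle qs,v\rangle\,,\qquad \CK_\sR(s,v)=g(s/v)\,\langle x,s/v\rangle\,,\\
C(u)=g(u)^2\langle u,w\ell_n\rangle\,\gamma(u)\,\gamma(\ell_nu)\,\gamma(x/u)\,\gamma(\rho_nx/u)\,.
\end{gather*}
The neutral chiral $\gamma(aw^3/q)$ comes from the unknot factor in \eqref{P}. It is the same chiral that decouples in \cite{CDGS}.

Explicitly, $\CJ$ is a lattice sum of products of $\Gamma$'s. Let $(m_i^+,e_i^+)$ and $(m_i^-,e_i^-)$ be the charges of $\gamma(v_i)$ and $\gamma(w_iv_i)$, with $m_1^+=0$. They obey $m_i^-=m_i^++m_{w_i}$ and the Gauss laws
\begin{equation}\label{gauss}
e_i^++e_i^-=\alpha_i+\beta_i\quad(1<i<n)\,,\qquad e_n^+=\alpha_n+m_u\,,
\end{equation}
together with one for $u$. Here
\[
(\beta_i,\alpha_{i+1})=(m^+_{i+1},m_i^-)\ \text{ if }\sigma_i=\sL\,,\qquad \beta_i=-\alpha_{i+1}=m_i^--m_{i+1}^++m_x\ \text{ if }\sigma_i=\sR\,.
\]

Appendix \ref{app} classifies the directions in which the summand fails to decay like a Gaussian. Along them it behaves as a geometric series, whose ratios are the fugacities of
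\begin{equation}\label{list}
q\,,\quad qw^{\pm1},\quad qw_*^{\pm1},\quad Z\,;\qquad\quad \frac1x\,,\quad\frac1{wx}\,,\quad\frac1{w_*x}\,,\quad\frac1{ww_*x}\,.
\end{equation}
The last four are the mesons of the $u$ node. The sum converges absolutely when all of \eqref{list} have modulus less than one, for instance when $|\zeta_w|=|\zeta_{w_*}|=1<|\zeta_x|<q^{-1}$. It continues meromorphically to $(\C^*)^3$, and each polar divisor is a locus on which one of the nonconstant monomials \eqref{list} is constant.

\subsection{The poles at $x=q^r$}

For a function $f$ of $q$, of the parameters and of some integers, let $\|f\|$ be its product with the same function of $q^{-1}$, of the tilded parameters and of a second, primed set of integers. We claim that for $r,r'\ge0$ and $m_x=r-r'$,
\begin{equation}\label{resx}
\boxed{\ \lim_{(x,\wt x)\to(q^r,q^{-r'})}(1-q^{r'}\wt x)\,\CI[K]\;=\;\overline P{}^r_K(a,q,t)\;\overline P{}^{r'}_K(\wt a,q^{-1},\wt t\,)\ }
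\end{equation}
This holds for generic $(a,t)$, and also for $a=q^2$ and generic $t$. At $r'=0$ the right side is $\overline P{}^r_K$.

First take $\zeta_w,\zeta_{w_*}$ generic of modulus one, and $|\zeta_x|<q^{-1}$. Define $\Psi^1=1$ and
\[
\Psi^i(u)=\int dv_2\cdots dv_i\,\langle u,v_i\rangle\prod_{j<i}\gamma(w_jv_j)\,\CK_{\sigma_j}(w_jv_j,v_{j+1})\,\gamma(v_{j+1})\,,
\]
where the constant factor $\gamma(w_1v_1)=\gamma(w)$ is left unexpanded. Then $\CJ=\gamma(w)^{-1}\int du\,C(u)\Psi^n(u)$. By Appendix \ref{app}, the sum defining $\Psi^i$ converges absolutely and is holomorphic in the annulus
\begin{equation}\label{annulus}
q|\zeta_x|<|\zeta_u|<q^{-1}\,.
\end{equation}

Passing from $\Psi^i$ to $\Psi^{i+1}$ replaces $\langle u,v_i\rangle$ by the following function of $s=w_iv_i$, which we evaluate with \eqref{mirror}:
\begin{equation}\label{two}
\gamma(s)\int dv\,\CK_\sigma(s,v)\,\gamma(v)\,\langle u,v\rangle=
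\begin{cases}\gamma(s)/\gamma(su)&\sigma=\sL\,,\\[2pt]
\langle x,s\rangle\,\gamma(u/qsx)/\gamma(1/qs)&\sigma=\sR\,.\end{cases}
\end{equation}
Now set $(x,\wt x)=(q^r,q^{-r'})$ and $(u,\wt u)=(q^k,q^{-k'})$, with $0\le k\le r$ and $0\le k'\le r'$. These points lie in \eqref{annulus}. The two series in $\zeta_s$ on the left of \eqref{two} both converge for $1<|\zeta_s|<q^{-1}$, so they may be multiplied as functions. The products are the Laurent polynomials $\|(qs)_k\|$ and $\|s^r(q^{-1}s^{-1};q^{-1})_{r-k}\|$. These are two copies of the twist rules \eqref{geom}. By induction,
\begin{equation}\label{eval}
\Psi^i(u)=\|\psi^i_k\|\,.
\end{equation}

It remains to do the $u$ integral while $|\zeta_x|$ decreases to $q^{(r+r')/2}$. For large $m_0$ the sectors $|m_u|\ge m_0$ have a holomorphic sum along the way, because the mesons are suppressed there (Appendix \ref{app}). Each of the finitely many other sectors is a contour integral over a circle with $1<|\zeta_u|<|\zeta_x|$. We move this circle along with $\zeta_x$, keeping it in $q|\zeta_x|<|\zeta_u|<|\zeta_x|$, and collect the residues of $\gamma(u)\gamma(\ell_nu)$ that it crosses.

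The pole of $\gamma(u)$ at $(q^k,q^{-k'})$ contributes $\|1/(q)_k\|$ times the rest of the integrand. For generic weights the only singularity in $x$ comes from $\gamma(x/u)$ evaluated at such a pole. It occurs when $k\le r$ and $k'\le r'$, with residue $\|1/(q)_{r-k}\|$. Now use \eqref{eval}, the identity $\gamma(yu)=\gamma(y)/\|(qy)_k\|$, and $\{\ell_n,\rho_n\}=\{w,w_*\}$. We obtain
\[
\lim\,(1-q^{r'}\wt x)\,\CJ=\gamma(w_*)\Big\|\frac{P^r_K}{(q)_r(qw_*)_r}\Big\|=\gamma(w_*x)\Big\|\frac{P_K^r}{(q)_r}\Big\|\,.
\]
Since $g(aw^3x/q)\gamma(w_*x)=1/\gamma(aw^3x/q)$, the prefactor in \eqref{index} turns $\gamma(w_*x)$ into $\|(aw^3)_r\|$. This proves \eqref{resx} for unimodular weights, and so for generic $(a,t)$ by continuation.

At $a=q^2$ and fixed $x$, every nonconstant monomial in \eqref{list} except $1/x$ still depends on $t$. No other polar divisor therefore contains this locus, and \eqref{resx} holds there too.

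\section{Higgsing at $t=-1$ and flat connections}\label{sec:DGG}

We now set $a=q^2$ and $m_w=0$, so that $Z=-1/t$. For hyperbolic $K$ we will show that
\begin{equation}\label{rest}
\boxed{\ \lim_{t\to-1}\,(1+t^{-1})\,\frac{\CI[K]}{\gamma(qw^3)}\;\doteq\;\CI_{DGG}[K](m_x,\,q\zeta_x)\ }
\end{equation}
Here and below $\doteq$ means equality up to a monomial. In \eqref{rest} the monomial is a background Chern--Simons term. The shift of $\zeta_x$ by $q$ is the shift of R-charge found in \cite{CDGS}.

\subsection{The monopole pole}

Take $|q\zeta_x|=1$ and let $w$ decrease to $1$. All the monomials \eqref{list} tend to modulus $q$, except for $Z\to1$. The direction with ratio $Z$ is a dressed monopole: it raises $m_u$ and $e_n^+$ by one.

In each of the series \eqref{series} that make up $\CJ$, at most one generator points in this direction, and the sum over the others converges uniformly. By dominated convergence, $\lim(1-Z)\CJ$ is obtained by sending $m_u\to+\infty$ term by term. We can write
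\[
C(u)=\frac{\langle u,Z\rangle}{g(x)g(\rho_nx)}\;\frac{\gamma(u)\gamma(\ell_nu)}{\gamma(u/qx)\gamma(u/q\rho_nx)}\,,
\]
and the last fraction tends to $1$. By \eqref{Phi}, $\Gamma(m_n^+,\alpha_n+m_u)$ tends to $\delta_{m_n^+,0}$ for every $\alpha_n$. So the limit sets $v_n=1$:
\begin{equation}\label{Z}
\lim\,(1-Z)\CJ=\frac{\CZ}{g(x)g(\rho_nx)}\,,\qquad
\CZ=\int\prod_{i=2}^{n-1}dv_i\,\gamma(v_i)\gamma(w_iv_i)\prod_{i=1}^{n-1}\CK_{\sigma_i}(w_iv_i,v_{i+1})\,,
\end{equation}
with $v_1=v_n=1$, $w=1$ and $w_*=(qx)^{-2}$. Since $\CJ$ is meromorphic, the pole is at most simple.

For the trefoil $\CZ=1$. For the other torus knots $\CZ$ is a monomial times a constant independent of $x$, which we do not evaluate. For the figure-eight knot a shift of $v_2$ gives $\CZ\doteq\int dz\,g(z)\gamma(qxz)\gamma(z/qx)$, the two-tetrahedron theory found in \cite{CDGS}. In general $\CZ$ has $2(c-3)$ chirals, which we now identify with tetrahedra.

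\subsection{The Sakuma--Weeks triangulation}

We use the normal-surface form of the DGG index \cite{GHHR}. Let $\CT$ be an ideal triangulation of a knot complement with $N$ tetrahedra. Assign to each tetrahedron three integers $(k_0,k_L,k_R)$, one for each pair of opposite edges. Attach to these pairs the differences $k_R-k_L$, $k_0-k_R$, $k_L-k_0$. The \emph{matching equations} say that the differences sum to zero around each edge of $\CT$. Modulo the tetrahedral solutions $(1,1,1)$, their solutions form a lattice of rank $N+1$ \cite{NZ}.

Every solution $S$ is a combination of tetrahedral solutions, edge solutions, and a peripheral solution of class $e\mu+\frac m2\lambda$. An edge solution has one unit for each corner of a tetrahedron at that edge. The integer $m$ is, up to sign, the holonomy of the differences along the meridian $\mu$. The linear form $\chi$ equals $-1$, $-2$, $0$ on the three kinds of solution, and
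\begin{equation}\label{DGG}
\CI_{DGG}(m,\xi)=\sum_{S\text{ with given }m}\eta^{-\chi(S)}\,\xi^{e(S)}\prod_{\text{tetrahedra}}J(k_0,k_L,k_R)\,.
\end{equation}
The relative sign of $m$ and $e$ is a convention for the orientation.

The canonical triangulation of a hyperbolic two-bridge knot complement is as follows \cite{SaW,GF}. Each slope defines two arcs on the four-punctured bridge sphere. For each $E_i$ with $1<i<n$ there is a layer of two tetrahedra. Each of the two has one arc of slope $O_i$ and one of slope $N_i$ as its diagonals, and the four arcs of slopes $L_i,R_i$ as its sides. The bottom and top surfaces are folded along the arcs of slopes $N_1$ and $O_n$. The edges of $\CT$ are then:
\begin{itemize}
\item two for each vertex $N_b=O_d$, each meeting one diagonal in layer $b$, one in layer $d$, and a side of both tetrahedra in every layer between (layers $1$ and $n$ are empty);
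\item a bottom edge made of the four arcs of slopes $L_1,R_1$, and a similar top edge.
\end{itemize}
Label the tetrahedra in each layer by $\pm$, so that an edge of the first kind joins opposite signs. This is possible because each layer is joined in this way to at most one earlier layer. Assign the charges $(m_i^\pm,e_i^\pm)$ to them by \eqref{quad}, with $k_0$ for the diagonals. The differences on the diagonal, left and right edges are then $-m$, $e$ and $m-e$. We set $m_1^\pm=m_n^\pm=0$.

\paragraph{The lattices agree.} Sum the Gauss laws \eqref{gauss} over the layers that contain a given vertex as a side. The interior terms cancel. For a left vertex $N_b=O_d$ we get $\sum(e_i^++e_i^-)=m_b^-+m_d^+$. For a right vertex we get the same value for $\sum(m_i^++m_i^--e_i^+-e_i^-)$. Since $w_b=w_d$, this value also equals $m_b^++m_d^-$. These are the matching equations of the two edges.

One end of $E_1$ is $O_2$ and the other is some $O_d$. For the latter the same sum is $m_2^++m_d^+-m_x$. The total around the bottom edge is therefore
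\[
2(m_2^++m_d^+-m_x)-(m_2^++m_2^-)-(m_d^++m_d^-)=-2m_x-m_{w_*}=0\,.
\]
The equation of the top edge follows, because all the matching equations sum to zero.

Let $m_x$ vary as well. Then our lattice has $4(n-2)+1$ variables and $2(n-2)$ equations, so its rank is at least $N+1$. At a node where the letter changes, $m_x$ enters the Gauss law with coefficient $\pm1$, so it is an integral linear function of the charges. Our lattice is thus a saturated sublattice of full rank, and so it is the whole lattice of solutions.

\paragraph{The summands agree.} Up to a monomial depending only on the background, the summand of $\CZ$ is $\prod J$ times
\begin{equation}\label{W}
W=\eta^{\sum k_R}\prod_{i}\zeta_{w_i}^{-e_i^-}\prod_{\sigma_i=\sL}(q\zeta_{w_i})^{m_{i+1}^+}\prod_{\sigma_i=\sR}(\eta\zeta_x\zeta_{w_i})^{m_i^--m_{i+1}^+}\,.
\end{equation}
Write $q\zeta_x=\eta^h$. Then $W=\eta^{\sum\vartheta k}$, where the sum runs over all pairs of opposite edges. This defines complex angles $\pi\vartheta$.

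A tetrahedral solution has $W=\eta$, so the three angles of a tetrahedron add up to $\pi$. An edge solution of the first kind is a pulse in the sense of Appendix \ref{app}, with opposite signs at its ends, and has $W=q$. For the bottom edge, the sides give $(\eta\zeta_x)^{-2}$ and the diagonals give $\zeta_{w_*}^{-1}$, so again $W=q$. Hence the angles around these edges add up to $2\pi$. The top edge follows by summing over all edges. So $\pi\vartheta$ is a generalized angle structure, and
\begin{equation}\label{WS}
W(S)=\eta^{-\chi(S)}\;\eta^{e\,h_\mu+\frac m2h_\lambda}\,,
\end{equation}
where $\pi h_\mu$ and $\pi h_\lambda$ are its angular holonomies.

\paragraph{The meridians agree.} Consider the pleated sphere on top of layer $i$. The holonomy $h_j$ around its $j$-th puncture is the sum of the bending angles along the three arcs ending there. The bending angles of the two arcs $12$ and $34$ of slope $N_i$ therefore differ by $\frac12(h_1+h_2-h_3-h_4)$. Two strands of $K$ cross the sphere in each direction, so two of the $h_j$ equal $h_\mu$ and two equal $-h_\mu$. Each of these two arcs bends by $\pi$ minus the diagonal angle below it. Hence
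\[
\vartheta_0^--\vartheta_0^+=\epsilon\,h_\mu\,,\qquad\epsilon\in\{0,\pm2\}\,.
\]
The same linear relation, with the same $\epsilon$, holds for the differences of any solution $S$.

Since both letters occur, some layer has $w_i=w_*$. There $\vartheta_0^--\vartheta_0^+=2h$, while the two diagonal differences differ by $2m_x$. So $\epsilon\neq0$, and $(h,m_x)$ equals the pair of meridian holonomies up to a common sign. The sum \eqref{DGG} is invariant under $(m,e)\to(-m,-e)$ \cite{GHHR}. Substituting \eqref{WS} now gives $\CZ\doteq\CI_{DGG}(m_x,q\zeta_x)$, which proves \eqref{rest}.

\subsection{Critical points and the abelian vacuum}

We now send $q\to1$, so that all variables are complex numbers and $Z=x^2w^2w_*$. The $SU(2)$ theory has $a=1$. The critical-point equations of the twisted superpotential are read off from \eqref{J}. In the equation for $z$, the factors $\gamma(z)$, $g(z)$, $\langle z,y\rangle$ contribute $(1-z)^{-1}$, $-z$, $y$. A \emph{vacuum} is a solution in $(\C^*)^n$ at which no charged chiral is massless.

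The equations for $v_2,\dots,v_{n-1}$ form a recursion:
\begin{equation}\label{rec}
A_iB_i=(1-v_i)(1-w_iv_i)\,,\qquad
(v_{i+1},A_{i+1})=\begin{cases}(B_i,\ w_iv_i)&\sigma_i=\sL\,,\\ (-xw_iv_i/B_i,\ 1/B_i)&\sigma_i=\sR\,.\end{cases}
\end{equation}
It starts from $v_1=1$, $A_1=0$ and a free parameter $B_1=s$. The first relation also defines $B_n$. The remaining two equations are
\begin{equation}\label{end}
uA_n=1-v_n\,,\qquad w\ell_nv_n(u-x)(u-\rho_nx)=(1-u)(1-\ell_nu)\,.
\end{equation}
We will show that for generic $x,t$ the vacua are the roots of a single polynomial $G(s)$, that these roots are simple, and that
\begin{equation}\label{vac}
\boxed{\ \deg G=\frac{p+1}2\,,\qquad G\big|_{a=1,\,t=-1}\;\propto\; y\,\mathcal R_K(x,y)\ }
\end{equation}
Here $y$ is linear in $s$ and $\mathcal R_K$ is the Riley polynomial \cite{Ril}. Its roots are the irreducible flat connections with meridian eigenvalues $x^{\pm1/2}$, while $y=0$ is the character of the abelian connection.

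\subsubsection*{Traces}

The following functions are modelled on the shear-coordinate formulas for a four-holed sphere \cite{CM}. We drop the index $i$, so that here $w$ stands for $w_i$. Put $\kappa=w\ell x(1+\rho)$ and
\[
\tau_R=\frac{A+\ell B-1-\ell}v+\kappa\,,\qquad \tau_L=v\tau_R-(1-Z)A\,.
\]
Substituting \eqref{rec} shows that $\sL$ preserves $\tau_R$ and $\sR$ preserves $\tau_L$. Eliminating $u$ from \eqref{end} gives $v(\tau_R-\tau_L)/A=0$. So the last equation is $\tau_L=\tau_R$ at $E_n$.

Choose a square root of the weight of each class, let $\sqrt Z=x\sqrt{\ell w\rho}$, and define
\begin{align*}
X_L&=\frac{\tau_L+1+\ell}{\sqrt{Z\ell}}\,,&
X_N&=\frac{B\tau_R+1+w-(1-Z)wv}{\sqrt{Zw}}\,,\\
X_R&=\frac{\kappa-\tau_R}{\sqrt{w\ell}}\,,&
X_O&=\frac{Z(A\tau_R/\ell+1+w)+(1-Z)(wv+\kappa A/\ell)}{\sqrt{Zw}}\,.
\end{align*}
By the same substitution, the new triple $(X_L,X_R,X_O)$ is $(X_N,X_R,X_L)$ after $\sL$, and $(X_L,X_N,X_R)$ after $\sR$. So $X_\nu$ depends only on the vertex $\nu$. Using $\tau_L+1+\ell=ZA+\ell B+\kappa v$, one finds
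\begin{equation}\label{fricke}
X_O+X_N+X_LX_R=[\ell][\rho]+[w][Z]\,,\qquad [z]:=\sqrt z+1/\sqrt z\,.
\end{equation}
At $E_1$, $X_O$ is constant and $X_L,X_R$ are linear in $s$. Hence $X_\nu$ is a polynomial in $s$ whose degree is the denominator $|\nu|$ of the slope, and whose leading coefficient is a monomial.

\subsubsection*{The polynomial $G$}

The next step is an instance of the Laurent phenomenon \cite{FZ}; compare also \cite{Che}. We construct polynomials $f_\nu^\pm(s)$, with $F_\nu=f_\nu^+f_\nu^-$, such that $F_L$ and $F_R$ are coprime and, for $i\ge2$,
\begin{equation}\label{ptolemy}
v\doteq\frac{F_L}{F_R}\,,\quad A\doteq\frac{F_O}{F_R}\,,\quad B\doteq\frac{F_N}{F_R}\,,\quad 1-v\doteq\frac{f_O^-f_N^+}{F_R}\,,\quad 1-wv\doteq\frac{f_O^+f_N^-}{F_R}\,.
\end{equation}
Start with $f^\pm=1$ at $L_1$ and $R_1$, and $(f^+,f^-)=(s,1)$ at $N_1$. The last two relations define $f_N^\pm$. If these are polynomials, they are coprime to $F_L$ and $F_R$, and \eqref{rec} propagates the other relations.

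To prove divisibility at $E_d$, let $O_d=N_b$ and work modulo $F_{N_b}$. If $\sigma_b=\sL$, then for $b<i<d$ we have $v_i\equiv0$, $A_iB_i\equiv1$, and so $A_i\equiv w_bv_b$. If $\sigma_b=\sR$, then $1/v_i\equiv0$, $A_iB_i/v_i^2\equiv w_i$, and so $A_i/v_i\equiv-1/(xw_bv_b)$. In both cases the last step gives $w_bv_bv_d\equiv1$. Thus $w_dv_d\equiv1$ modulo $f^+_{N_b}$, and $v_d\equiv1$ modulo $f^-_{N_b}$, as required.

Comparing degrees gives $\deg F_\nu=|\nu|-1$, and $\deg f_\nu^\pm=(|\nu|-1)/2$ when $|\nu|$ is odd. All leading coefficients are monomials. At $E_n$ the polynomial $\tau_R-\tau_L=(1-v)\tau_R+(1-Z)A$ is divisible by $f_O^-$, by \eqref{ptolemy}. We define $G$ to be the quotient. Its degree is $\frac12(p+|O_n|)-\frac12(|O_n|-1)=\frac12(p+1)$.

The vacua are exactly the roots of $G$ at which $F_{N_1}\cdots F_{N_{n-1}}\ne0$. Indeed, this condition says that $v_2,\dots,v_n\in\C^*$ and that the chirals at the nodes $i<n$ are massive. For $Z\neq1$ it then forces $v_n\ne1$. By \eqref{end}, a chiral at the node $u$ can be massless only if a meson in \eqref{list} equals $1$.

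\subsubsection*{The limit $t\to-1$}

Let $a=w=Z=1$, $\sqrt w=1$ and $\sqrt{w_*}=1/x$. The right side of \eqref{fricke} becomes $2[x]^2$. This is the Fricke relation for a four-holed sphere with boundary traces $[x]$ \cite{Gol}. Moreover $X_\infty=2$ and $X_{L_1}+X_{R_1}=[x]^2$. So $X_\nu$ is the trace of the loop of slope $\nu$ in a representation of the free group of the first tangle. Its meridian generators $M_1,M_2$ have trace $[x]$, and $y={\rm Tr}\,M_1M_2^{-1}-2$ is linear in $s$.

The loop of slope $p'/p$ is the relator $UM_1U^{-1}M_2^{-1}$ of the knot group \cite{LS}. In Riley's normal form $UM_1-M_2U$ is off-diagonal, with entries $\mathcal R_K$ and $y\mathcal R_K$. Taking the determinant gives $X_{N_n}-2=y\,\mathcal R_K^2$.

On the other hand $\tau_L=v\tau_R$, so $\tau_L/F_L\doteq\tau_R/F_R$. Each letter preserves one of these two ratios, so both remain proportional to their initial value, a linear function $s-s_0$. Also $f^+_{N_n}\doteq f^-_{N_n}$, by induction along the class of $p'/p$, which has weight $1$. Therefore
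\[
G\doteq(s-s_0)f^+_{N_n}\,,\qquad X_{N_n}-2=B\tau_R\doteq(s-s_0)(f^+_{N_n})^2\,.
\]
Unique factorization gives $s-s_0\propto y$ and $f^+_{N_n}\propto\mathcal R_K$. This proves \eqref{vac}. The Higgsed theory \eqref{Z} imposes $v_n=1$, that is $f^+_{N_n}=0$, so it loses the abelian factor.

\subsubsection*{Every root is a vacuum}

It remains to show that for generic $(x,t)$ the polynomial $G$ has simple roots, and has none in common with any $F_{N_b}$, $b<n$. It suffices to check this on the curve $a=1$, $x=-w^{-2}$. There all three weights equal $w$ and $\sqrt Z=-1/\sqrt w$, so the right side of \eqref{fricke} vanishes. The definitions of $X_L,X_R$ give
\begin{equation}\label{lines}
\begin{array}{ll}
X_L=wX_R&\text{at $E_1$, and at $E_n$ if $G=0$,}\\
X_L-X_R=w-w^{-1}\ \text{ or }\ X_L=X_R/w\quad&\text{at $E_b$ if $F_{N_b}=0$.}
\end{array}
\end{equation}
At $w=1$ we have $X_\nu=-2\cos|\nu|\phi$ with $s=2+2\cos\phi$, and $F_\nu\propto(1-\cos|\nu|\phi)/(1-\cos\phi)$. The roots of $G$ are $\phi=2\pi j/p$ with $0\le j\le\frac{p-1}2$. They are simple.

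Suppose that one of these roots stays a root of $F_{N_b}$ as $w=e^\varepsilon$ varies. Then $\phi$ has odd order $M>1$ modulo $2\pi$, and $M$ divides $|N_b|$. Write $X=-2\cos\theta$ at $L_1$ and $R_1$, and extend $\theta$ linearly by $\theta_N=\theta_L+\theta_R$ and $\theta_\infty=\theta_{L_1}-\theta_{R_1}$. Since $X_\infty=-2+O(\varepsilon^2)$, the recursion \eqref{fricke} gives $X_\nu=-2\cos\theta_\nu+O(\varepsilon^2)$.

Let $\phi_b$ and $\phi_n$ be the values of $\theta_{L_b}$ and $\theta_{L_n}$ at $\varepsilon=0$. Both have order $M$. Differentiating \eqref{lines} at $\varepsilon=0$ gives
\[
\dot\theta_\infty=-\cot\phi\,,\qquad\dot\theta_{N_n}=-\cot\phi_n\,,\qquad\dot\theta_{N_b}=\csc\phi_b\ \text{ or }\ \cot\phi_b\,.
\]
Write $N_n=jL_b+j'R_b$ as vectors, with $j,j'\ge1$ not both equal to $1$. Linearity of $\theta$ gives
\begin{equation}\label{cot}
p\,\dot\theta_{N_b}=(j-j')\cot\phi-|N_b|\cot\phi_n\,.
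\end{equation}
After multiplication by $\sqrt{-1}$ this is an identity in $\mathbb Q(e^{2\pi i/M})$. Apply the Galois automorphism that maximizes $|\cot\phi_b|$. We get $p\le|j-j'|+|N_b|$, with strict inequality in the cosecant case.

However, $p-|N_b|=(j-1)|L_b|+(j'-1)|R_b|\ge|j-j'|$. Equality needs $j=|R_b|=1$ or $j'=|L_b|=1$. In these two cases $\phi_b=\phi_n=\mp\phi$, and \eqref{cot} reads $p=p-2|N_b|$, which is false. This completes the proof of (III).

\section{Conclusions and open questions}

For two-bridge knots, a single meromorphic index contains both the colored superpolynomials and the DGG index, and the vacua of the same theory account for all flat connections. In our description the operator that Higgses $U(1)_t$ is a dressed monopole. Its pole lies at $-at=q^2$, which is where \cite{CDGS} predicted it from the colored differentials.

For the trefoil and figure-eight knot our Lagrangians differ from those of \cite{CDGS}. We expect them to be dual, but have compared only their residues and vacua. We have also not shown that the refined A-polynomial is irreducible. Finally, our analysis relies on the linear order of the crossings. Arborescent knots, where the chain becomes a tree, are the natural next case.

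\appendix
\section{Convergence and poles of the index}\label{app}

The idea of controlling the index by directions in which the quadratic degree vanishes comes from \cite{Gar,GHRS}. A different meromorphic extension of the DGG index was constructed in \cite{GK}.

\subsection*{Lattice sums}

Consider a sum of monomials times products of $\Gamma$'s over the integer points of a rational polyhedron of charges. Represent the charge of each chiral by the unique triple in \eqref{quad} with $\min(k_0,k_L,k_R)=0$. Call a solution of the homogeneous constraints \emph{null} if each chiral has at most one nonzero $k$. Its \emph{ratio} is its monomial, including the factor $\eta^{\sum k_R}$.

Split the sum according to which $k$ vanishes for each chiral. On each piece the $k$'s are nonnegative affine functions. The integer points of a pointed rational polyhedron form a finite disjoint union of translated free monoids, with generators on extremal rays of its recession cone \cite{Sta}. By \eqref{Phi}, the sum is therefore a finite combination of series
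\begin{equation}\label{series}
\sum_{j_1,\dots,j_D\ge0}W_1^{j_1}\cdots W_D^{j_D}\;q^{Q(j)}\;H(q^{j_1},\dots,q^{j_D})\,.
\end{equation}
Here $H$ is entire, and $Q$ is a quadratic polynomial with nonnegative half-integer coefficients. The term $j_l^2$ is absent from $Q$ exactly when the $l$-th generator is null, and then $W_l$ is its ratio. Three conclusions follow.

First, if every nonzero null solution has ratio of modulus less than one, the sum converges absolutely and locally uniformly.

Second, the sum then continues meromorphically. Fix a large $M$, split each range into $j_l<M$ and $j_l\ge M$, and freeze the small variables. If $Q$ couples a large $j_l$ to itself or to another large variable, the sum over $j_l$ converges for $|W_l|<q^{-\delta M}$, with $\delta>0$ independent of $M$. Otherwise, expand $H$ in $q^{j_l}$ to order $M$. This gives finitely many geometric series and a remainder that converges for $|W_l|<q^{-M}$. As $M$ is arbitrary, the only poles are at $W_l\in q^{-\Z_{\ge0}/2}$, for extremal null generators.

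Third, restrict to a region where some chiral has $|m|\ge m_0$. Its factor $q^{kk'/2}$ is then at most $q^{kk'/4}q^{m_0k_0/4}$. For large $m_0$, null solutions with $k_0>0$ on this chiral no longer obstruct convergence on a given compact set of fugacities.

\subsection*{Null solutions of the quiver}

In the homogeneous problem $m_i^\pm=m_i$ and $m_1=0$. A chiral in a null solution has $e=\min(m,0)+k_0$, with $k_0=0$ unless $m=0$. We write each variable in place of its fugacity.

If $m_u\ne0$, the four chirals in $C(u)$ cancel the $u$-dependence of $g(u)^2$, and the Gauss law for $u$ gives $m_n=0$. Then $C(u)$ contributes $Z^{m_u}$ to the ratio if $m_u>0$, and $w^{m_u}$ if $m_u<0$. In every case $m_um_n=0$.

Let $\epsilon_i=1$ for $\sigma_i=\sL$ and $\epsilon_i=-1$ for $\sigma_i=\sR$, and consider the state $(y,z)=\epsilon_i(m_i,m_{i+1})$. The Gauss law \eqref{gauss} says that the next state is
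\[
(z,\ z-|z|-y+k)\ \text{ if }\sigma_{i+1}=\sigma_i\,,\qquad(-z,\ -|z|-y+k)\ \text{ if }\sigma_{i+1}\ne\sigma_i\,.
\]
Here $k\ge0$ is the total $k_0$ at the node $i+1$, and it vanishes unless $z=0$.

Both maps preserve the cone $z<\min(0,y)$. A final state in this cone has $m_n\neq0$ and $m_u=z-y\ne0$, which is excluded. So the cone is never entered. The initial state has $y=0$, so every state is a nonnegative multiple of $(0,1)$, $(-1,-1)$ or $(1,0)$. Following these states, we find that every null solution is a nonnegative combination of the following ones.

\begin{itemize}
\item \emph{Pulses.} For $b,d$ as in \eqref{life}, take $m_i=\epsilon_b$ for $b<i<d$, with one unit of $k_0$ at each of the nodes $b$ and $d$. If $b=1$ the first unit is absent. If $d=n$ the second may be replaced by $m_u=-1$. In \eqref{W} the fluxes contribute $qw_b$. This is immediate for $\sigma_b=\sL$. For $\sigma_b=\sR$ the product is
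\[
\eta xw_b\cdot\prod_{b<i<d}qw_i\cdot\prod_{b<i<d-1}(qw_i)^{-1}\cdot(\eta xw_{d-1})^{-1}=qw_b\,.
\]
Each end contributes $1$ for the sign $+$, and $w_b^{-1}$ for the sign $-$ or for $m_u=-1$. The ratio is $qw_b$, $q$ or $q/w_b$.

\item \emph{Pulses that reach $m_n\ne0$.} These have $m_u=0$. The same computation gives $qu$ or $q\ell_nu$ for $\sigma_b=\sL$, and $qx/u$ or $q\rho_nx/u$ for $\sigma_b=\sR$. The dependence on $u$ is cancelled by a unit of $k_0$ in $C(u)$, which contributes $1/u$, $1/\ell_nu$, $u/x$ or $u/\rho_nx$. The ratio is again $q$, $qw^{\pm1}$ or $qw_*^{\pm1}$.

\item \emph{The monopole} $m_u=e_n^+=1$, with ratio $Z$.

\item \emph{The four mesons,} made of two oppositely charged units of $k_0$ in $C(u)$.
\end{itemize}
This proves \eqref{list}. For $\Psi^i(u)$ the flux of $u$ is fixed, and the same argument applies with $i$ in place of $n$. The ratios are $q$, $qw^{\pm1}$, $qw_*^{\pm1}$, together with $qu$, $q\ell_iu$, $qx/u$ and $q\rho_ix/u$. This gives \eqref{annulus}.

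\end{document}
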